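# The spatially realistic Levins model is accurate for exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, McVinish and Pollett bounded the distance between a stochastic metapopulation and its deterministic counterpart on $[0,T]$. With $n$ patches, each influenced by about $d$ others, their bound has order $e^{CT}\sqrt{\log n/d}$. For the spatially realistic Levins model and a class of nonlinear extensions, we show that the exponential growth stops once the population is established. From full occupancy the error is $O(\sqrt{\log(nT)/d})$, uniformly over symmetric landscapes and uniformly through the extinction threshold. No spectral gap, expansion or limiting structure is assumed. Examples show that this order is optimal and that symmetry cannot be dropped.

## 1. Model and results

We use the continuous-time model of [1]. There are $n\ge2$ patches with areas $a_i>0$, and a nonzero dispersal kernel $k_{ij}=k_{ji}\ge0$ with $k_{ii}=0$. Put
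$$w_{ij}=\frac{a_jk_{ij}}n,\qquad W=(w_{ij}),\qquad \varepsilon=\frac{\max_i a_i\,\max_{i,j}k_{ij}}{n}.$$
In the Markov chain $X(t)\in\{0,1\}^n$, an empty patch $i$ is colonised at rate $f_i((WX)_i)$, and an occupied patch is emptied at rate $g_i((WX)_i)$. The initial state is deterministic. The deterministic model is
$$\dot p_i=(1-p_i)f_i((Wp)_i)-p_i\,g_i((Wp)_i),\qquad p(0)=X(0).\tag{1}$$
In epidemiology, (1) is called the $N$-intertwined mean-field approximation. A graph of maximal degree $d$ corresponds to $a_i=1$ and $w_{ij}=1/d$ on edges, so that $\varepsilon=1/d$.

For a class $\mathcal B$ of sets of patches with Vapnik–Chervonenkis dimension $V\ge1$, the error studied in [1] is
$$\operatorname{Err}(T)=\sup_{t\le T}\,\sup_{B\in\mathcal B}\Big|\frac1n\sum_{i\in B}\big(X_i(t)-p_i(t)\big)\Big|.$$

### Previous results

We quote orders of magnitude for $d$-regular graphs.

* Barbour, McVinish and Pollett [1, Theorem 4.1] prove that $\operatorname{Err}(T)=O(e^{CT}\sqrt{V\log n/d})$ with high probability, for Lipschitz rates. This is informative only for $T=O(\log d)$.
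* Hodgkinson, McVinish and Pollett [2] obtain sharper concentration bounds in discrete time. Under a contraction hypothesis, they prove a central limit theorem up to time $c\log n$.
* Sridhar and Kar [3] and Keliger and Horváth [4] obtain errors of order $d^{-1/2}$ on fixed time intervals. In [3] the failure probability is exponentially small.
* Keliger and Ráth [5] show that, for multilinear rates, the occupation probabilities have error of the optimal order $1/d$ at fixed times. Their constants also grow exponentially in time.

The long-time results that I know require a stability hypothesis or special structure. Ying [6] treats steady states of globally interacting agents under uniform stability and robustness assumptions. Agathe-Nerine [7] treats subcritical Hawkes processes on random graphs up to polynomial times. The Levins model on the complete graph is a classical birth–death chain [8]. I know of no long-time bound that holds uniformly over landscapes.

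### Hypotheses

Fix $K\ge1$. For every $i$ we assume the following.

**(H1)** $\sum_jw_{ij}\le1$. This is a choice of scale.

**(H2)** The functions $f_i,g_i:[0,1]\to[0,K]$ have derivatives that are bounded by $K$ in absolute value and are $K$-Lipschitz. Moreover:

* $f_i$ is nondecreasing and concave, with $f_i(0)=0$;
* $g_i$ is nonincreasing and convex;
* $r_i:=f_i+g_i$ is nondecreasing, with $r_i(0)\ge1/K$ and $r_i'(0)\ge1/K$.

These hypotheses cover the standard spatially realistic Levins model, in which $f_i(s)=\lambda_is$ and $g_i$ is constant, with $\lambda_i,g_i\in[1/K,K]$. They also cover saturating colonisation with a rescue effect, such as $f(s)=1-e^{-\lambda s}$ and $g=g_0(1-f)$ with $0<g_0<1$.

Let $p^*$ be the largest equilibrium of (1), which may be zero. Put
$$\pi_i=\frac{a_i}{\sum_ja_j},\qquad \|v\|_k=\Big(\sum_i\pi_i|v_i|^k\Big)^{1/k}.$$
As in [1], $\psi(\vartheta)$ is the fraction of patches whose area is less than $\vartheta$ times the mean area. Inequalities between vectors are coordinatewise.

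### New results

**Theorem 1.** *Assume (H1) and (H2). There are $\kappa\in(0,1)$ and $C<\infty$, depending only on $K$, with the following property. For $T>0$ and $\eta\in(0,1)$, put*
$$\tau=\inf\{t\ge0:p(t)\ge\kappa p^*\},\quad t_0=\min(\tau,T),\quad m=\log\frac{7n(T+1)}\eta,\quad\delta=\sqrt{\varepsilon m}.$$

*(a) The chain $X$ can be coupled with processes $X^-$ and $X^+$, each having independent coordinates, so that*
$$\mathbb P\big(X^-\le X\le X^+\text{ on }[0,T]\big)\ge1-\eta,\qquad \sup_{t\le T}\|\mathbb EX^\pm(t)-p(t)\|_2\le Ce^{Ct_0}\delta .$$

*(b) For every $\vartheta>0$, with probability at least $1-\eta$,*
$$\operatorname{Err}(T)\le\psi(\vartheta)+Ce^{Ct_0}\vartheta^{-1/2}\delta+C\sqrt{(V+m)/n}.$$

Thus the factor $e^{CT}$ of [1] is replaced by $e^{C\min(\tau,T)}$, at the cost of a $\log T$ under the square root. If all patches are initially occupied, then $\tau=0$. The remark after Lemma 5 gives other cases in which $\tau$ is bounded.

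For example, take the contact process on any graph of maximal degree $d$, with infection rate $\lambda/d$ per edge and recovery rate $1$, started from full occupancy. With probability at least $1-\eta$,
$$\operatorname{Err}(T)\le C\sqrt{\frac{\log(7n(T+1)/\eta)}{d}}+C\sqrt{\frac Vn},$$
with one constant $C$ for all graphs and all $\lambda\in[1/K,K]$. When $d\gg\log n$, the range of validity grows from $T=O(\log d)$ to $T=e^{o(d)}$.

For occupation probabilities in the linear model, the dependence on $n$ can be removed.

**Theorem 2.** *Suppose in addition that $f_i(s)=\lambda_is$, that each $g_i$ is constant, that $\sum_iw_{ij}\le K$ for all $j$, and that $\varepsilon\le1$. Then*
$$\sup_{t\le T}\|\mathbb EX(t)-p(t)\|_2\le Ce^{Ct_0}\sqrt{\varepsilon\log\frac{T+3}{\varepsilon}}.$$

Section 6 shows that the order $\sqrt{\varepsilon\log T}$ is optimal in both theorems. It also shows that Theorem 1 needs both the symmetry of $k$ and the exponential dependence on $t_0$.

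Hypothesis (H2) is stronger than the Lipschitz hypothesis of [1], and discrete time is not treated here. The improvement concerns the time horizon: at fixed $T$, the bound of [5] on occupation probabilities is smaller than ours.

**Method.** We construct deterministic barriers by perturbing the connectivities in (1) by about $\delta^2$. An energy argument shows that this moves the solution by only $O(\delta)$, for all time. The connectivities of $X$ fluctuate by about $\delta$, which is much larger than this margin. We therefore let the barriers move with the linear response to the noise, leaving only a quadratic remainder for the margin to absorb.

Comparison with independent patches comes from [1]. The lower barrier is in the spirit of the cutoff of Brunet and Derrida [9].

## 2. Conventions

The letters $c,C$ denote positive constants depending only on $K$. We write $x\lesssim y$ for $x\le Ce^{Ct_0}y$. Products and functions of vectors are taken coordinatewise, and a vector acts on other vectors as a diagonal matrix.

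Let $\langle u,v\rangle=\sum_i\pi_iu_iv_i$. Since $\pi_iw_{ij}=\pi_jw_{ji}$, the matrix $W$ is self-adjoint. By (H1) and Jensen's inequality, it is a contraction for $\|\cdot\|_2$ and $\|\cdot\|_3$. With $\pi_{\max}=\max_i\pi_i$, we have
$$w_{ij}\le\varepsilon,\qquad\sum_jw_{ij}^2\le\varepsilon,\qquad\sum_jw_{ij}^2/\pi_j\le\varepsilon/\pi_{\max}.\tag{2}$$

For $x,s\in[0,1]^n$ put
$$b(x,s)=(1-x)f(s)-xg(s)=f(s)-xr(s),\qquad \beta(x,s)=\partial_sb(x,s)=f'(s)-xr'(s).$$
Then $0\le\beta\le K$, and $b$ is concave in $s$. Writing $r^0=r(0)=g(0)$, hypothesis (H2) gives
$$r'(s)+2Ks\ge1/K,\qquad f(s)\ge r(s)-r^0\ge cs.\tag{3}$$

We use the comparison principle for cooperative systems [10]. It applies to $\dot x=b(x,\Theta(Wx))$ whenever $\Theta$ acts coordinatewise by nondecreasing Lipschitz maps of $[0,1]$ into itself. Call $x$ a *subsolution* if $b(x,\Theta(Wx))\ge0$. A solution that starts above a subsolution stays above it. The solution of (1) from the all-ones vector decreases to $p^*$, so $p^*$ dominates every subsolution of (1).

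Put $s^*=Wp^*$. Since $p^*=f(s^*)/r(s^*)$, we have $cs^*\le p^*\le Cs^*$. Define
$$\mu_i=\begin{cases}s_i^*/p_i^*&\text{if }p_i^*>0,\\ r_i^0/f_i'(0)&\text{if }p_i^*=0,\end{cases}\qquad\beta^*=r^0/\mu,\qquad\langle u,v\rangle_*=\langle u,v/\beta^*\rangle .$$
Then $c\le\mu,\beta^*\le C$, so the norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|_2$. Also
$$s^*=\mu p^*,\qquad\beta(p^*,s^*)\le\beta^*.\tag{4}$$
Indeed, where $p^*>0$, $\beta^*$ is the slope of the chord of the concave function $b(p^*,\cdot)$ over $[0,s^*]$. Where $p^*=0$, equality holds.

## 3. Deterministic estimates

Let $\mathcal E(u,v)=\langle u,(\mu-W)v\rangle$ and $\mathcal E(v)=\mathcal E(v,v)$.

**Lemma 3.** $0\le\mathcal E(v)\le C\|v\|_2^2$ *for all $v$.*

*Proof.* The upper bound is clear. For the lower bound, work on one connected component of the graph $\{w_{ij}>0\}$. There $p^*$ is either positive everywhere or zero everywhere, since $p_i^*=0$ forces $s_i^*=0$.

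In the first case, the usual ground-state identity gives
$$\mathcal E(v)=\tfrac12\sum_{i,j}\pi_iw_{ij}p_i^*p_j^*\big(v_i/p_i^*-v_j/p_j^*\big)^2\ge0.$$

In the second case, suppose that $\mathcal E$ takes a negative value. The Perron–Frobenius theorem gives $\varphi>0$ on the component with $W\varphi=\lambda\mu\varphi$ and $\lambda>1$. Then $b(t\varphi,tW\varphi)=t(\lambda-1)r^0\varphi+O(t^2)$. So $t\varphi$ is a subsolution for small $t>0$, contradicting $p^*=0$. ∎

The next lemma takes the place of a spectral gap. It shows that the linearised dynamics is damped at each patch in proportion to the local occupancy.

**Lemma 4.** *There are $\alpha\in[\frac12,1)$ and $c_*,C_*>0$, depending only on $K$, such that the following holds. For $x,s,\gamma\in[0,1]^n$ put*
$$A=-r(s)+\gamma\beta(x,s)W,\qquad\Delta(x,s)=(\alpha p^*-x)_++(\alpha s^*-s)_+ .$$
*Then, for all $v$,*
$$\langle v,Av\rangle_*\le\big\langle-c_*(x+s+1-\gamma)+C_*\gamma\Delta(x,s),\ v^2\big\rangle.\tag{5}$$

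*Proof.* Write $\beta=\beta(x,s)$ and $y_i=|v_i|$. Let $\phi=\max(\gamma\beta/\beta^*-1,-\phi_0)$, where $\phi_0\in(0,1)$ is a small constant. By (3), $r(s)/\beta^*\ge\mu+cs$. Hence
$$\langle v,Av\rangle_*\le-\langle\mu+cs,y^2\rangle+\langle(1+\phi)y,Wy\rangle
=-\mathcal E(y)-\mathcal E(\phi y,y)+\langle\mu\phi-cs,y^2\rangle .$$
By Lemma 3,
$$-\mathcal E(y)-\mathcal E(\phi y,y)\le\tfrac14\mathcal E(\phi y)\le C\langle\phi^2,y^2\rangle.$$

Choose $\phi_0$ so that $\mu\phi+C\phi^2\le\mu\phi/2$ wherever $\phi\le0$. At those coordinates, $\phi\le\phi_0(\gamma\beta/\beta^*-1)$. At the others, $\phi=\gamma\beta/\beta^*-1\le C$. It follows that
$$\langle v,Av\rangle_*\le\langle\omega(\gamma\beta-\beta^*)-c_0s,\ v^2\rangle,\qquad\omega(t):=\max(c_0t,C_0t),\tag{6}$$
for constants $0<c_0\le C_0$. The function $\omega$ is increasing, convex and subadditive.

We compare the coefficients in (5) and (6) coordinatewise. By convexity it suffices to treat $\gamma=0$ and $\gamma=1$. For $\gamma=0$, we have $\omega(-\beta^*)=-c_0\beta^*\le-c(x+s+1)$.

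For $\gamma=1$, put $\Delta_1=(p^*-x)_++(s^*-s)_+$. By (4) and concavity in $s$,
$$\beta-\beta^*\le r'(s)(p^*-x)+K(s^*-s)_+.$$
Therefore
$$\omega(\beta-\beta^*)-c_0s\le-c_0\big[r'(s)(x-p^*)_++s\big]+C\Delta_1 .$$
By (3), the bracket is at least $c[(x-p^*)_++s]$. Also $p^*\le Cs^*\le C(s+\Delta_1)$. So the right side is at most $-c(x+s+p^*)+C\Delta_1$. Finally, $\Delta_1\le\Delta(x,s)+C(1-\alpha)p^*$, and we take $\alpha$ close enough to $1$. ∎

Fix this $\alpha$ and put $\kappa=(1+\alpha)/2$.

Let $F(x)=b(x,Wx)$. Suppose that $z\ge0$ and that $x,y\in[0,1]^n$ both dominate $\alpha p^*-z$. Then $v=x-y$ satisfies
$$\langle v,F(x)-F(y)\rangle_*\le-c\|v\|_3^3+C\|z\|_3\|v\|_3^2.\tag{7}$$
To see this, integrate (5) with $\gamma=1$ along the segment from $y$ to $x$. At each point $x'$ of the segment, $\Delta(x',Wx')\le z+Wz$. The average of $x'$ is $(x+y)/2$, and $x_i+y_i\ge|v_i|$. Hölder's inequality then gives (7).

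Next we find a subsolution that tolerates a loss of connectivity.

**Lemma 5.** *For each $\rho>0$ there is a vector $z$ with $0\le z\le p^*$ and $\|z\|_3\le C\rho$ such that*
$$\underline q=\alpha(p^*-z),\qquad\underline s=\big(W\underline q-\rho(\rho+z)\big)_+$$
*satisfy $b(\underline q,\underline s)\ge0$ and $\underline s\ge\alpha s^*-Cz$. Moreover, $s_i^*\ge\rho^2$ whenever $\underline q_i>0$.*

*Proof.* At each coordinate, for $y,y'\in[0,1]$, concavity in $s$ gives
$$b(yp^*,y's^*)\ge p^*\big[y'(1-y)r(s^*)-(1-y')yr^0\big].\tag{8}$$
Take $y'=y-c_1y(1-y)p^*$ with $c_1\in(0,1]$. The bracket is then at least $y(1-y)[r(s^*)-r^0-2Kc_1p^*]$. By (3), this is nonnegative if the constant $c_1$ is small. Thus
$$b(yp^*,s)\ge0\quad\text{whenever}\quad s\ge ys^*\big(1-c_1(1-y)p^*\big).\tag{9}$$

Let $z$ minimise
$$\mathcal J(z)=\tfrac12\mathcal E(z)+c_1\big\langle\mu,\ \tfrac12p^*z^2-\tfrac13z^3\big\rangle-\frac\rho\alpha\big\langle1,\ \rho z+\tfrac12z^2\big\rangle$$
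over the box $0\le z\le p^*$. We have $\mathcal J(z)\le\mathcal J(0)=0$, $\mathcal E(z)\ge0$ and $\frac12p^*z^2-\frac13z^3\ge\frac16z^3$. Therefore
$$c\|z\|_3^3\le2\rho^2\|z\|_3+\rho\|z\|_3^2,$$
which gives $\|z\|_3\le C\rho$.

At a coordinate where $z<p^*$, the partial derivative of $\mathcal J$ is nonnegative:
$$\mu z-Wz+c_1\mu z(p^*-z)\ge\rho(\rho+z)/\alpha .$$
Since $Wp^*=\mu p^*$, this says that
$$W\underline q-\rho(\rho+z)\ge\mu\underline q\,(1-c_1z)\ge0$$
at that coordinate. In particular $s^*\ge W\underline q\ge\rho^2$ there. Apply (9) with $y=\underline q/p^*$, noting that $ys^*=\mu\underline q$ and $(1-y)p^*\ge z$. This gives $b(\underline q,\underline s)\ge0$.

At a coordinate where $z=p^*$, we have $\underline q=0$, so $b(\underline q,\underline s)\ge0$ trivially. In both cases, $\underline s\ge\mu\underline q(1-c_1z)\ge\alpha s^*-Cz$. ∎

By (9), $\kappa p^*$ is a subsolution of (1). Hence $p(t)\ge\kappa p^*$ for all $t\ge\tau$.

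**Remark.** Suppose that $(WX(0))_i\ge\xi>0$ for all $i$. Then $Wp(t)\ge\xi e^{-Kt}$, so $p(1)\ge c\xi$ by (3). Thus $\tau\le1$ if $\max_ip_i^*\le c\xi$. Also, (8) gives $F(yp^*)\ge cy(1-y)(p^*)^2$. Comparison with a logistic equation then yields $\tau\le1+C\log(2/\xi)/\min_ip_i^*$.

### Barriers

Fix any $\delta\in(0,1]$. Consider deterministic measurable functions $q,s,\gamma:[0,T]\to[0,1]^n$ with $\dot q=b(q,s)$ and $q(0)=X(0)$. Put
$$A(t)=-r(s(t))+\gamma(t)\beta(q(t),s(t))W.$$
Call the triple $(q,s,\gamma)$ *stable* if
$$\langle v,A(t)v\rangle_*\le-c_*\langle q(t)+s(t)+\delta,\ v^2\rangle\qquad\text{for all }v\text{ and all }t\in(t_0,T].\tag{10}$$

Let $H\ge1$. A stable triple is a *lower $H$-barrier* if, for every $i$ and $t$,
$$s_i=\gamma_i=0\qquad\text{or}\qquad s_i\le(Wq)_i-H\delta(\delta+1-\gamma_i).$$
It is an *upper $H$-barrier* if, for every $i$ and $t$,
$$(s_i,\gamma_i)=(1,0)\qquad\text{or}\qquad s_i\ge(Wq)_i+H\delta(\delta+1-\gamma_i).$$

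**Proposition 6.** *For every $H\ge1$ there are lower and upper $H$-barriers with $\sup_{t\le T}\|q(t)-p(t)\|_2\lesssim H\delta$.*

*Proof.* **Upper barrier.** Solve $\dot q=b(q,s)$ with $s=\min(Wq+2H\delta^2,1)$, and put $\gamma_i=(1-\delta)1_{\{s_i<1\}}$. By comparison, $q\ge p$ and $s\ge Wp$. Hence $\Delta(q,s)=0$ on $(t_0,T]$, and (5) gives (10). The barrier inequality holds by construction.

**Lower barrier.** On $[0,t_0]$, use $s=(Wq-H\delta^2)_+$ and $\gamma_i=1_{\{s_i>0\}}$. For both barriers, Gronwall's inequality gives
$$\max_i|q_i(t)-p_i(t)|\lesssim H\delta^2\qquad(t\le t_0).\tag{11}$$
If $t_0=T$ we are done, so suppose $t_0=\tau<T$.

Let $\rho=C_2e^{C_2t_0}H\delta$, with $C_2$ a large constant, and take $z$ from Lemma 5. On $(t_0,T]$, use
$$s=\big(Wq-\rho(\rho+z)\big)_+,\qquad\gamma_i=(1-\delta-C_1z_i)_+\,1_{\{s_i>0\}}.$$
If $\underline q_i>0$, then $p_i^*\ge c\rho^2$. So (11) and $p(t_0)\ge\kappa p^*$ give $q_i(t_0)\ge\alpha p_i^*$ when $C_2$ is large. Hence $q(t_0)\ge\underline q$.

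By comparison, $q\ge\underline q$ and $s\ge\underline s$ on $(t_0,T]$. Therefore $\Delta(q,s)\le Cz$, with $C$ independent of $C_2$. Taking $C_1=CC_*/c_*$, we obtain (10) from (5). The barrier inequality holds because
$$H\delta(2\delta+C_1z)\le\rho(\rho+z)$$
when $C_2$ is large.

**Distance from $p$.** For either barrier and $t>t_0$, we have $\|s-Wq\|_3\le C\rho^2$ and $p,q\ge\alpha p^*-z$. By (7) and Young's inequality, $v=q-p$ satisfies
$$\tfrac12\tfrac{d}{dt}\|v\|_*^2\le-c\|v\|_3^3+C\rho\|v\|_3^2+C\rho^2\|v\|_3\le-c'\|v\|_*^3+C'\rho^3 .$$
Thus $\|v(t)\|_*\le\max(\|v(t_0)\|_*,C\rho)\lesssim H\delta$. ∎

## 4. Barriers confine the stochastic process

Take independent unit-rate Poisson processes $\Pi_i^+,\Pi_i^-$ on $[0,\infty)\times[0,K]$. Given a predictable field $\sigma(t)\in[0,1]^n$, the process $Y$ *driven by* $\sigma$ starts at $X(0)$ and evolves as follows:

* at a point $(t,u)$ of $\Pi_i^+$, $Y_i$ is set to $1$ if $u\le f_i(\sigma_i(t))$;
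* at a point $(t,u)$ of $\Pi_i^-$, $Y_i$ is set to $0$ if $u\le g_i(\sigma_i(t))$.

The chain $X$ is driven by $WX(t-)$. A deterministic field gives a process with independent coordinates, whose mean solves $\dot x=b(x,\sigma)$.

Induction over the Poisson points shows that a larger field gives a larger process. It also shows that
$$\sigma(t)\le WY(t-)\text{ on }[0,T]\quad\Longrightarrow\quad Y\le X\text{ on }[0,T],\tag{12}$$
and likewise with both inequalities reversed.

We need a version of the Rosenthal–Burkholder inequality (compare [11]). In this section, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_{L^m}$ is the norm in $L^m(\mathbb P)$.

**Lemma 7.** *Let $N_1,\dots,N_n$ be compensated jump processes with jumps $\pm1$, no simultaneous jumps, and bounded jump intensities $\nu_j$. Let $h_j$ be bounded predictable processes with values in a Euclidean space, and put $I_t=\sum_j\int_0^th_j\,dN_j$. For $m\ge2$,*
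$$\|I_t\|_{L^m}^2\le m^2J^2+3m\int_0^t\Big\|\sum_j\nu_j(u)|h_j(u)|^2\Big\|_{L^{m/2}}du,\qquad J:=\sup_{u\le t}\big\|\max_j|h_j(u)|\big\|_{L^m}.$$

*Proof.* Put $\varphi(u)=\|I_u\|_{L^m}$ and $Q=\sum_j\nu_j|h_j|^2$. The Hessian of $|x|^m$ has norm at most $m^2|x|^{m-2}$. Itô's formula, Taylor's theorem and Hölder's inequality give
$$(\varphi^m)'\le\tfrac12m^2(\varphi+J)^{m-2}\|Q\|_{L^{m/2}}.$$
Wherever $\varphi>mJ$, this implies $(\varphi^2)'\le3m\|Q\|_{L^{m/2}}$. Integrate from the last time at which $\varphi\le mJ$. ∎

**Proposition 8.** *Let $m\ge\max(2,\log n)$ and suppose that $\delta=\sqrt{\varepsilon m}\le1$. There is $H$ with $1\le H\lesssim1$, depending only on $K$ and $t_0$, such that each of the following holds with probability at least $1-2n(T+1)e^{-m}$.*

* *For a given lower $H$-barrier, $X$ dominates the process driven by $(s-H\delta)_+$ on $[0,T]$.*
* *For a given upper $H$-barrier, $X$ is dominated by the process driven by $\min(s+H\delta,1)$ on $[0,T]$.*

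*Proof.* Fix a stable triple. Abbreviate $r=r(s(t))$, $r'=r'(s(t))$ and $\beta=\beta(q(t),s(t))$. Let $\Lambda\ge1$, to be chosen in Step 2, and let $\chi$ denote coordinatewise truncation to $[-\Lambda\delta,\Lambda\delta]$.

Define $Y,N,Z,\zeta,\sigma$ jointly as follows. The process $Y$ is driven by $\sigma$, where $\sigma(t)$ is the truncation of $s(t)+\gamma(t)\chi(\zeta(t-))$ to $[0,1]^n$, and
$$N(t)=Y(t)-Y(0)-\int_0^tb(Y,\sigma)\,du,\qquad dZ=AZ\,dt+dN,\quad Z(0)=0,\qquad\zeta=WZ.$$
This is well defined, because between Poisson points $Z$ solves an ODE that is Lipschitz in $Z$. We always have $|\sigma_j-s_j|\le\Lambda\delta$.

Let $U(t,u)$ be the propagator of $\dot v=A(t)v$, and put
$$D_j(t,u)=\exp\Big(-\int_u^tr_j\Big)\le e^{-(t-u)/K},\qquad M_j(t)=\int_0^tD_j(t,u)\,dN_j(u).$$
The process $Y-q-M$ is continuous, with derivative $-r(Y-q-M)+b(Y,\sigma)-b(Y,s)$. Hence
$$|Y_j-q_j-M_j|\le K^2\Lambda\delta.\tag{13}$$
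The jump intensities of $N$ therefore satisfy
$$\nu_j\le K,\qquad\nu_j\le K(\sigma_j+Y_j)\le C\Lambda(q_j+s_j+\delta)+KM_j.\tag{14}$$
The first bound and Lemma 7 give, for deterministic scalars or vectors $h_j$,
$$\Big\|\sum_jh_jM_j(u)\Big\|_{L^m}\le C\sqrt m\Big(\sum_j|h_j|^2\Big)^{1/2}+Cm\max_j|h_j|.\tag{15}$$
Until $\Lambda$ is chosen, implied constants do not depend on it.

**Step 1: the propagator.** Call a deterministic row vector $\ell$ *admissible* if, for some $i$, $|\ell_j|\le w_{ij}$ for all $j$. Fix such an $\ell$ and $t\le T$, and put $\theta(u)=\ell U(t,u)$ for $u\le t$. We claim that
$$|\theta(u)|\lesssim\sqrt\varepsilon\,e^{-c\delta(t-u)},\qquad\max_j|\theta_j(u)|\lesssim\varepsilon e^{-c\delta(t-u)},\qquad\int_0^t\sum_j\theta_j^2(q_j+s_j+\delta)\,du\lesssim\varepsilon.\tag{16}$$

Put $y_j=\beta_j^*\theta_j/\pi_j$, so that $\sum_j\theta_jv_j=\langle y,v\rangle_*$. Since $\dot\theta=-\theta A$, stability gives
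$$-\tfrac d{du}\|y\|_*^2=2\langle y,Ay\rangle_*\le-2c_*\langle q+s+\delta,y^2\rangle+C1_{\{u\le t_0\}}\|y\|_*^2 .$$
By (2), $\|y(t)\|_*^2\le C\varepsilon/\pi_{\max}$. Consequently
$$\|y(u)\|_2^2\lesssim\frac{\varepsilon}{\pi_{\max}}e^{-2c\delta(t-u)},\qquad\int_0^t\langle q+s+\delta,y^2\rangle\,du\lesssim\frac{\varepsilon}{\pi_{\max}}.$$
As $\theta_j^2\le C\pi_{\max}\pi_jy_j^2$, the first and third claims follow.

For the second, symmetry, Cauchy–Schwarz and (2) give
$$\Big|\sum_k\theta_k\gamma_k\beta_kw_{kj}\Big|\le C\pi_j\sum_kw_{jk}|y_k|\le C\pi_j\sqrt{\varepsilon/\pi_{\max}}\,\|y\|_2\lesssim\varepsilon e^{-c\delta(t-u)}.$$
Now integrate $-\dot\theta_j=-r_j\theta_j+\sum_k\theta_k\gamma_k\beta_kw_{kj}$ backwards from $|\theta_j(t)|\le\varepsilon$, taking $c\le1/(2K)$. This proves (16).

**Step 2: the linear response has size $\delta$.** By (15) and (16),
$$\Big\|\sum_j\theta_j(u)^2M_j(u)\Big\|_{L^m}\lesssim(\sqrt m\,\varepsilon^{3/2}+m\varepsilon^2)e^{-c\delta(t-u)}\lesssim\varepsilon\delta\,e^{-c\delta(t-u)}.$$
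Together with (14) and (16), this gives
$$\int_0^t\Big\|\sum_j\nu_j\theta_j^2\Big\|_{L^{m/2}}du\lesssim\Lambda\varepsilon.$$
Lemma 7 now yields
$$\Big\|\sum_j\int_0^{t'}\theta_j\,dN_j\Big\|_{L^m}\lesssim\sqrt\Lambda\,\delta\qquad(t'\le t).\tag{17}$$
In particular, $\|\sum_j\ell_jZ_j(t)\|_{L^m}\lesssim\sqrt\Lambda\,\delta$ for every admissible $\ell$.

For an integer $k\ge0$ and $t\in[k,k+1]\cap[0,T]$,
$$\zeta(t)=\zeta(k)+\int_k^t\big[W(\gamma\beta\zeta)-W(rZ)\big]du+W\big(N(t)-N(k)\big).$$
Apply (17) and Minkowski's inequality to the first two terms. Apply Lemma 7 and Doob's inequality to the last. The supremum of $|\zeta_i|$ over this interval then has $L^m$ norm $\lesssim\sqrt\Lambda\,\delta$.

Fix $\Lambda\lesssim1$ so large that this norm is at most $\Lambda\delta/e$. By Markov's inequality and a union bound,
$$\sup_{t\le T}\max_i|\zeta_i(t)|\le\Lambda\delta\tag{18}$$
except with probability at most $n(T+1)e^{-m}$.

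**Step 3: the quadratic term has size $\delta^2$.** We claim that, for admissible $\ell$ and $t\le T$,
$$\Big\|\sum_j\ell_j\zeta_j(t)M_j(t)\Big\|_{L^m}\lesssim\delta^2.\tag{19}$$
Let $\theta^j(u)$ be the $j$th row of $WU(t,u)$, and put $P_j(u)=\sum_k\int_0^u\theta_k^j\,dN_k$. Then $\zeta_j(t)$ and $M_j(t)$ are the values at $u=t$ of the martingales $P_j(u)$ and $D_j(t,u)M_j(u)$. By the product rule, the sum in (19) equals
$$\sum_k\int_0^t\Psi_k(u-)\,dN_k+\sum_k\int_0^t\Phi_k(u-)\,dN_k+\sum_j\int_0^t\ell_j\theta^j_j(u)D_j(t,u)\,d[N_j],\tag{20}$$
where $[N_j]$ counts the jumps of $N_j$, and
$$\Psi_k(u)=\ell_kD_k(t,u)P_k(u),\qquad\Phi(u)=\sum_j\ell_jD_j(t,u)M_j(u)\,\theta^j(u).$$

Both $\Xi=\Psi$ and $\Xi=\Phi$ satisfy
$$\big\|\,|\Xi(u)|\,\big\|_{L^m}\lesssim\sqrt\varepsilon\,\delta\,e^{-(t-u)/K},\qquad\|\Xi_k(u)\|_{L^m}\lesssim\varepsilon\delta .$$
For $\Psi$, this follows from (2) and (17). For $\Phi$, apply (15) and (2) twice: first with the vectors $h_j=\ell_jD_j\theta^j$, using $|\theta^j|\lesssim\sqrt\varepsilon$, and then with the scalars $h_j=\ell_jD_j\theta^j_k$, using $|\theta^j_k|\lesssim\varepsilon$.

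Since $n^{1/m}\le e$, we also have $\|\max_k|\Xi_k(u)|\|_{L^m}\lesssim\varepsilon\delta$. By Lemma 7, the first two terms of (20) have $L^m$ norm
$$\lesssim m\varepsilon\delta+\sqrt{m\varepsilon}\,\delta\lesssim\delta^2.$$

The third term has absolute value $\lesssim\varepsilon\sum_j|\ell_j|\int_0^tD_j(t,u)\,d[N_j]$. The compensator of this last sum is at most $K^2$, and its compensated part has $L^m$ norm at most $C\delta$ by Lemma 7. As $\varepsilon\le\delta^2$, (19) follows.

Now define $\Gamma$ by
$$\dot\Gamma=-r\Gamma+r'\gamma\zeta M,\qquad\Gamma(0)=0.$$
Variation of constants, Minkowski's inequality and (19) give $\|\sum_j\ell_j\Gamma_j(t)\|_{L^m}\lesssim\delta^2$ for admissible $\ell$. So $(W\Gamma)_i$ and its time derivative both have $L^m$ norm $\lesssim\delta^2$. The same therefore holds for the supremum of $|(W\Gamma)_i|$ over a unit interval. By Markov's inequality,
$$\sup_{t\le T}\max_i|(W\Gamma(t))_i|\lesssim\delta^2\tag{21}$$
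except with probability at most $n(T+1)e^{-m}$.

**Step 4: comparison.** Work on the event where (18) and (21) hold. There $\sigma(t)$ is the truncation to $[0,1]^n$ of
$$\hat\sigma(t)=s(t)+\gamma(t)\zeta(t-).$$
The process $R=Y-q-Z$ is continuous and starts at $0$. Use Taylor's theorem, the identity $\beta(Y,s)=\beta-r'(Y-q)$, and (13). They give, for almost every $t$,
$$\dot R=-rR-r'\gamma\zeta M+\beta(Y,s)(\sigma-\hat\sigma)+O(\Lambda^2\delta^2),$$
where the error is at most $C\Lambda^2\delta^2$ in every coordinate.

Since $\beta(Y,s)\ge0$, (21) lets us fix $H$ with $\Lambda\le H\lesssim1$ such that
$$\sigma\ge\hat\sigma\text{ on }[0,t)\ \Rightarrow\ WR(t)\ge-\tfrac12H\delta^2,\qquad\sigma\le\hat\sigma\text{ on }[0,t)\ \Rightarrow\ WR(t)\le\tfrac12H\delta^2.\tag{22}$$
Only stability has been used so far, so $H$ depends only on $K$ and $t_0$. Note also that
$$WY(t-)-\hat\sigma(t)=Wq(t)-s(t)+(1-\gamma(t))\zeta(t-)+WR(t).\tag{23}$$

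Suppose that the triple is a lower $H$-barrier. As long as $WR\ge-H\delta^2$, we have $\hat\sigma(t)\le WY(t-)$. This is trivial at coordinates with $s_i=\gamma_i=0$, and follows from (23) and (18) at the others. In particular $\hat\sigma\le1$, so $\sigma=\hat\sigma_+\ge\hat\sigma$.

By (22) and continuity, no coordinate of $WR$ can reach $-H\delta^2$. Hence $\sigma(t)=\hat\sigma(t)_+\le WY(t-)$ on all of $[0,T]$, and (12) gives $Y\le X$. Since $\sigma\ge(s-H\delta)_+$, the first assertion follows.

For an upper barrier, $WR\le H\delta^2$ implies $\hat\sigma(t)\ge WY(t-)\ge0$, and hence $\sigma=\min(\hat\sigma,1)\le\hat\sigma$. The second implication in (22) closes the argument in the same way. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** (a) If $\delta>1$, let $X^-$ and $X^+$ be driven by the constant fields $0$ and $1$. The assertion is then trivial.

Otherwise, take $H$ from Proposition 8 and barriers $(q^\pm,s^\pm,\gamma^\pm)$ from Proposition 6. Let $X^-$ be driven by $(s^--H\delta)_+$, and $X^+$ by $\min(s^++H\delta,1)$. Then $X^-\le X\le X^+$ on $[0,T]$, except with probability at most $4n(T+1)e^{-m}=4\eta/7$.

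The driving fields differ from $s^\pm$ by at most $H\delta$. Since $r\ge1/K$ and $\beta\le K$, the means $p^\pm=\mathbb EX^\pm$ differ from $q^\pm$ by at most $K^2H\delta$ in every coordinate. Proposition 6 gives $\|p^\pm-p\|_2\lesssim\delta$.

(b) The Rademacher average of a class of VC dimension $V$ on $n$ points is at most $C\sqrt{V/n}$ [12, Chapters 3–4]. Symmetrisation and the bounded differences inequality therefore give, for each fixed $t$ and each sign,
$$\sup_{B\in\mathcal B}\Big|\frac1n\sum_{i\in B}(X_i^\pm(t)-p_i^\pm(t))\Big|\le C\sqrt{\frac{V+m}n}\tag{24}$$
except with probability at most $e^{-m}$. Apply this at all multiples of $1/n$ in $[0,T]$.

The total number of Poisson points in a time interval of length $1/n$ is Poisson with mean $2K$. It exceeds $m+4K$ with probability at most $e^{-m}$. When it does not, the left side of (24) changes over that interval by at most $\min(1,Cm/n)\le C\sqrt{m/n}$. Thus (24), with a larger $C$, holds for both signs and all $t\le T$, except with probability at most $3(nT+1)e^{-m}\le3\eta/7$.

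Finally, $1/n\le\pi_i/\vartheta$ for all but a fraction $\psi(\vartheta)$ of the patches. By Cauchy–Schwarz,
$$\frac1n\sum_i|p_i^\pm-p_i|\le\psi(\vartheta)+\vartheta^{-1/2}\|p^\pm-p\|_2 .$$
Combining this with (24) and $X^-\le X\le X^+$ proves (b). ∎

**Proof of Theorem 2.** We use the duality of the contact process [13]. For a set $S$ of patches, let $u_S(t)=\mathbb P(X_i(t)=0\text{ for all }i\in S)$. The forward equation gives $\dot u=\mathcal Lu$, where
$$(\mathcal Lu)_S=\sum_{i\in S}g_i(u_{S\setminus\{i\}}-u_S)+\sum_{i\in S}\sum_{j\notin S}\lambda_iw_{ij}(u_{S\cup\{j\}}-u_S).$$
The operator $\mathcal L$ is a Markov generator on sets of patches.

Suppose that $\dot q=b(q,s)$ and $q(0)=X(0)$, and put $G_S=\prod_{i\in S}(1-q_i)$. Then $G(0)=u(0)$, and
$$(\mathcal LG-\dot G)_S=G_S\sum_{i\in S}\lambda_i\Big(s_i-\sum_{j\notin S}w_{ij}q_j\Big).\tag{25}$$
For $q=p$ and $s=Wp$, this is nonnegative. So $u\ge G$, and taking singletons gives $\mathbb EX\le p$.

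Now put $m=\log((T+3)/\varepsilon)\ge1$ and $\delta=\sqrt{\varepsilon m}$. We may assume $\delta\le1$. Take the lower $1$-barrier of Proposition 6, for which $s\le(Wq-\varepsilon m)_+$. Write $q(S)=\sum_{j\in S}q_j$.

If $q(S)\le m$, then $\sum_{j\in S}w_{ij}q_j\le\varepsilon m$, so (25) is nonpositive. If $q(S)>m$, the bound on column sums shows that (25) is at most
$$K^2q(S)e^{-q(S)}\le K^2me^{-m}.$$
By the maximum principle, $u\le G+K^2Tme^{-m}\le G+K^2\delta^2$ on $[0,T]$. Hence $q-K^2\delta^2\le\mathbb EX\le p$, and Proposition 6 completes the proof. ∎

## 6. Sharpness

Consider a clique of $d\ge6$ patches, with extinction rate $1$ and colonisation rate $(1+\xi)/d$ per occupied neighbour, where $d^{-1/2}\le\xi\le1$. Its deterministic equilibrium is
$$\frac{\xi-1/(d-1)}{1+\xi}\ge\frac\xi4 .$$
By the standard formula for birth–death chains, its mean extinction time from any state is at most
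$$\sum_{k=1}^d\sum_{l=k}^d\frac1l\prod_{j=k}^{l-1}(1+\xi)\Big(1-\frac jd\Big)\le d^2\exp\sum_{j\ge1}\Big(\xi-\frac jd\Big)_+\le d^2e^{\xi^2d/2}.\tag{26}$$
In the examples below, $\mathcal B$ consists of the empty set and the set of all patches.

**The order $\sqrt{\varepsilon\log T}$ is optimal.** Take $n/d$ disjoint cliques, fully occupied, with $w_{ij}=1/d$ for distinct patches in the same clique. For $n^6\le T\le e^d$, choose $\xi=\sqrt{\log T/d}$. The hypotheses hold with $K=2$, $\varepsilon=1/d$ and $\tau=0$.

By (26), a given clique survives to time $T$ with probability at most $d^2/\sqrt T$. So with probability at least $1-1/n$ the whole population is extinct, and
$$\operatorname{Err}(T)\ge\tfrac14\sqrt{\varepsilon\log T}.$$
This matches Theorem 1, with $\eta=1/n$, up to a constant. At $T=e^{1/\varepsilon}$ the error is of order one, so the exponential time horizon is also optimal.

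For any number of cliques and $d^6\le T\le e^d$, the same example gives
$$\|\mathbb EX(T)-p(T)\|_2\ge\tfrac14\sqrt{\varepsilon\log T}-\varepsilon.$$
This matches Theorem 2. It also shows that the fixed-time order $1/d$ of [5] does not persist to polynomial times.

**Symmetry cannot be dropped.** Arrange $d$ fully occupied cliques of size $d$ in a line, so that $n=d^2$. Let $w_{ij}=1/(2d)$ if $j\ne i$ lies in the same clique as $i$ or in the preceding one. Take $f(s)=2(1+d^{-1/2})s$ and $g=1$. Every hypothesis except symmetry holds with $K=4$, and $\tau=0$.

Once its predecessors are extinct, a clique evolves in isolation. By (26), the total extinction time has mean at most $2d^3$. So the population is extinct at $T=n^2$ with probability at least $1-2/d$.

The deterministic equilibrium levels $x_l$ of the successive cliques satisfy $x_1\ge d^{-1/2}/4$ and
$$x_l\ge(1-x_l)(x_l+x_{l-1}),\qquad\text{that is,}\qquad x_l^2\ge(1-x_l)x_{l-1}.$$
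Hence $y_l=\min(2x_l,1)$ satisfies $y_l\ge\sqrt{y_{l-1}}$. It follows that $x_l\ge1/4$ for all but $O(\log\log d)$ cliques. Thus $\operatorname{Err}(n^2)\ge\frac14-o(1)$ with high probability, although $\varepsilon\log(nT)\to0$.

**Exponential dependence on $t_0$ is necessary.** On the complete graph, take $w_{ij}=1/(n-1)$, $f(s)=2s$ and $g=1$, with one patch initially occupied. Here $p^*=1/2$ and $p(1)\ge c/n$, so logistic growth gives $\tau\le C\log n$.

With probability at least $(1-e^{-3})/3>1/4$, the population is extinct by time $1$. On that event, $\operatorname{Err}(\tau+1)\ge\kappa/2$. For $\eta=1/4$ and $T=\tau+1$, however, $\delta=O(\sqrt{\log n/n})$. So the factor $e^{Ct_0}$ in Theorem 1 cannot be replaced by $e^{o(t_0)}$.
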